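\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Empty}[Proposition]{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\veps}{\varepsilon}
\newcommand{\hel}{\mathbin{\llcorner}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Clos}{Clos}

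\begin{document}

\title[Supports of mass minimizing currents]{Supports of mass minimizing currents\\ in compact subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plateau problem, regularity, subanalytic geometry, logarithmic Sobolev inequality}
\subjclass[2020]{Primary 49Q15, 49Q20, 32B20; Secondary 14P10}

\begin{abstract}
De Pauw and Hardt solved the Plateau problem for currents in an arbitrary compact subanalytic set and left the regularity of the solutions open. The density of a minimizer can vanish on its support, so it is not even clear that the support is a surface. We prove that it is. In every dimension $k$ and every codimension, the support of a minimizer is, away from its fixed boundary, a rectifiable set of finite $k$ dimensional measure, and the lower density is positive outside a set of Hausdorff dimension at most $k-2$. This bound is optimal. The result holds for all discrete coefficient groups and up to subanalytic free boundaries. It yields compact sets of least Hausdorff measure spanning a given boundary in any compact real algebraic variety. The proof rests on a monotonicity formula for the quotient $\log\|T\|(\bU(x,r))/\log r$.
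\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\subset\R^n$ be a smooth compact submanifold, and let $T$ be a $k$ dimensional integral current which minimizes mass in its homology class in $A$. The regularity theory of $T$ starts from two facts.
\begin{enumerate}
\item[(A)] At each $x\in\spt T\setminus\spt\partial T$ one has $\liminf_{r\to0}r^{-k}\|T\|(\bU(x,r))>0$.
\item[(B)] The set $\spt T\setminus\spt\partial T$ is rectifiable, and its $\calH^k$ measure is at most $\bM(T)$.
\end{enumerate}
Both go back to \textsc{H. Federer} and \textsc{W.H. Fleming} \cite{FF}, and they persist in compact Lipschitz neighborhood retracts \cite[5.1.6]{GMT}. One obtains (A) by integrating the Euclidean isoperimetric inequality, and (B) follows from (A). It is (B) that turns a weak solution into a surface, since the support of a general rectifiable current can be all of $A$. Density bounds play the same role in the solution of the Plateau problem for compact sets by \textsc{E.R. Reifenberg} \cite{REI} (see also \cite{DDG}), and in the existence theorem of \cite{DCL} for free discontinuity problems.

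Now let $B\subset A$ be compact subanalytic subsets of $\R^n$, with $B$ possibly empty. Let $G$ be a normed Abelian group, and let $\calR_k(A;G)$ be the group of $k$ dimensional rectifiable $G$ chains supported in $A$ \cite{DH12}. Given $T_0\in\calR_k(A;G)$, consider the problem
\[
(\calP_B)\quad\begin{cases}\text{minimize }\bM(T)\\ \text{among }T\in\calR_k(A;G)\text{ with }\spt(T-T_0-\partial S)\subset B\text{ for some }S\in\calR_{k+1}(A;G).\end{cases}
\]
\textsc{Th. De Pauw} and \textsc{R.M. Hardt} \cite{DH} proved a linear isoperimetric inequality in $A$. They deduced existence theorems for $(\calP_B)$ which cover $G=\Z$ and all finite groups; see also \textsc{Q. Funk} \cite{FUN}. They raised the question of the regularity of the solutions.

Here (A) is false. Take the cusp of \cite{DH},
\[
A_m=\R^3\cap\{(x,y,z):x^2+y^2=z^{2m},\ 0\le z\le1\},\qquad m\ge2,
\]
and for $k\ge2$ orient $A=A_m\times[0,1]^{k-2}$. The resulting current $T$ is minimizing, because $A$ carries no $k+1$ dimensional chain. Yet $\|T\|(\bU(x,r))$ is comparable to $r^{k+m-1}$ at each point of the $k-2$ dimensional set $\{0\}\times(0,1)^{k-2}$.

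In higher codimension this puts (B) in doubt as well. In $A_m\times[0,1]^d$, a piece of $T$ which winds around the neck of the cusp has almost no mass. So finiteness of $\bM(T)$ does not prevent infinitely many such pieces from accumulating on all of $\{0\}\times[0,1]^d$. We know of no earlier result which bounds the dimension of $\spt T$.Our main result is as follows.

\begin{Theorem*}
Let $B\subset A\subset\R^n$ be compact and subanalytic, let $k\ge1$, and let $G$ be a normed Abelian group with $|g|\ge1$ for $g\ne0$. Let $T$ solve $(\calP_B)$, and put $\Gamma=\Clos(\spt\partial T\setminus B)$.
\begin{enumerate}
\item At every $x\in\spt T\setminus\Gamma$ the limit
\[
\alpha(x)=\lim_{r\to0}\frac{\log\|T\|(\bU(x,r))}{\log r}
\]
exists, $k\le\alpha(x)\le N$ with $N$ depending only on $A$ and $B$, and
\[
\liminf_{r\to0}r^{-\alpha(x)}\|T\|(\bU(x,r))>0 .
\]
\item The set $\Sigma=\{\alpha>k\}$ has Hausdorff dimension at most $k-2$, and is empty if $k=1$. Thus {\rm(A)} holds at every point of $\spt T\setminus(\Gamma\cup\Sigma)$.
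\item The set $\spt T\setminus\Gamma$ is countably $(\calH^k,k)$ rectifiable, it agrees with the carrier of $T$ in $\R^n\setminus\Gamma$ up to an $\calH^k$ null set, and $\calH^k(\spt T\setminus\Gamma)\le\bM(T)$.
\end{enumerate}
\end{Theorem*}

The example shows that $k-2$ cannot be lowered. In \S\ref{sec.app} we deduce that the Plateau problem for compact sets, with finite coefficient group, has a solution in every compact subanalytic set. We do not prove that $T$ is smooth almost everywhere. The regularity theory for stationary varifolds, including the recent bound \cite{OAI} on their singular sets, does not apply to $T$, which is stationary only for deformations preserving $A$ and $B$.

The proof consists in estimating one quantity from both sides. Near a point of $A$, each direction can be followed only for a certain length before the singular structure of $A$ interferes. Let $W$ be the sum of $\log(1/\text{length})$ over the $k$ directions tangent to $T$. We construct a vector field $V$, tangent to $A$ and modelled on $x\log|x|$, whose divergence along $T$ is $-W+O(1)$. This bounds $W$ from above. We then prove a logarithmic Sobolev inequality on $T$ with potential $W$, which bounds $W$ from below wherever the mass is small. The coefficient of $W$ is exactly $1$ in both estimates, and the result is that $\log\|T\|(\bU(x,r))/\log r$ is almost monotone in $r$. To prove (2) we compare this with the decay of mass in tubes around a stratum.

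Several ingredients have earlier sources. Our only deep input from subanalytic geometry is the preparation theorem of \textsc{A. Parusi\'nski} \cite{PAR} and \textsc{J.-M. Lion} and \textsc{J.-P. Rolin} \cite{LR}. The case $t=0$ of Lemma \ref{ext} is the extension property of the Lipschitz stratifications of \textsc{T. Mostowski} \cite{MOS} and \cite{PAR}. We prove it along with the case $t=1$, since both are needed on the same filtration. The Lipschitz conic structure of \textsc{G. Valette} \cite{VAL} contracts $A$ near a given point with an unspecified constant, whereas our argument needs exact rates. Logarithmic Sobolev inequalities on submanifolds of $\R^n$ are due to \textsc{K. Ecker} \cite{ECK} and \textsc{S. Brendle} \cite{BRE}. They involve the mean curvature in $\R^n$, which we do not control. We use instead the relation between entropy and mean square error \cite{GSV}, with a Cram\'er--Rao type argument. In \S\ref{sec.jac}, the use of optimal transport against a positive stress tensor follows \textsc{D. Serre} \cite{SER}, and projections onto $k$ planes are used in a similar spirit in \cite{DP}.

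Our notation for currents is that of \cite{GMT}. In particular $\bU(x,r)$ is an open ball.

\section{Sheets}

We say \emph{definable} for globally subanalytic. After a homothety and the addition of one coordinate, we may assume that $A$ has diameter at most $1$ and empty interior. Until \S\ref{sec.proof}, the constants $C$, $c$ and those implied by $O(\cdot)$ depend only on the definable data at hand. They may change from line to line.

\begin{Empty}[Preparation]\label{prep}
We use the following form of the preparation theorem \cite{PAR,LR}. Let finitely many definable functions be given on definable subsets of $\R^q\times\R$, with coordinates $(b,y)$. There is a decomposition into finitely many analytic cells, compatible with the domains, on which the functions are analytic and have the following form. On each cell that is not a graph over its base, each function is either zero or equal to
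\[
a(b)\,u^{\kappa}\,\Upsilon(m_1,\dots,m_h),\qquad u=|y-\vartheta(b)|>0,\qquad m_j=c_j(b)\,u^{\kappa_j}.
\]
Here $a,c_j,\vartheta$ are definable and analytic on the base, the exponents are rational, the $m_j$ are bounded on the cell, and $\Upsilon$ is analytic and nowhere zero near the closure of the image of $(m_1,\dots,m_h)$.
\end{Empty}

\begin{Lemma}\label{har}
Let $g$ be a definable function on a definable open set $D\subset\R^j$. There is a closed definable set $\Delta\supset\partial D$ of dimension less than $j$ such that $g$ is analytic on $D\setminus\Delta$ and $|\nabla g|\le C|g|/\dist(\cdot,\Delta)$ there.
\end{Lemma}

\begin{proof}
Prepare $g$ with respect to each variable $y$ in turn. On the open cells $|\partial_yg|\le C|g|/|y-\vartheta|$. Put into $\Delta$ the closures of the other cells and of the graphs of the functions $\vartheta$.
\end{proof}

\begin{Empty}[Adapted vectors]
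A \emph{system} in $\R^q$ is a finite set of pairs $(E,f)$, where $E\subset\R^q$ is a definable analytic submanifold and $f$ is a definable analytic function on $E$. Let $t\in\{0,1\}$ and $\Lambda\ge t$. A vector $w$ is \emph{$(t,\Lambda)$ adapted} to the system at $y$ if, for each pair with $y\in E$, it is tangent to $E$ and
\[
\bigl|Df(y)w-t\,f(y)\log|f(y)|\bigr|\le\Lambda|f(y)|,
\]
with $0\log0=0$. If $f$ is bounded, this implies $|Df(y)w|\le C\Lambda$.
\end{Empty}

\begin{Lemma}\label{lift}
To each system in $\R^j\times\R^q$ there corresponds a system in $\R^j$ with the following property. If $v$ is $(t,\Lambda)$ adapted to the latter at $b$, then at each point $(b,y)$ some vector $(v,\dot y)$ is $(t,C\Lambda)$ adapted to the former.
\end{Lemma}

\begin{proof}
By induction we may take $q=1$. Apply \ref{prep}. The new system consists of the base cells, equipped with the constant $1$, the coefficients $a$ and $c_j$, and the functions induced by the restrictions to the graph cells. On a graph cell take the tangent lift of $v$. On any other cell choose $\dot y$ so that the derivative of $u$ is $t\,u\log u$. The resulting vector is $(t,\Lambda)$ adapted to $au^\kappa$ and to each $m_j$. As the $m_j$ are bounded, the derivative of $\log|\Upsilon(m_1,\dots,m_h)|$ is $O(\Lambda)$. Since this logarithm is itself bounded, the claim follows.
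\end{proof}

\begin{Proposition}\label{sheets}
There are compact definable sets $\emptyset=K_0\subset K_1\subset\dots\subset K_p=A$, and finite sets $\calG_i$ of definable analytic functions on the \emph{sheets} $M_i=K_i\setminus K_{i-1}$, with the following properties. Write $d_i=\min\{1,\dist(\cdot,K_i)\}$, so that $d_0=1$.
\begin{enumerate}
\item After a permutation of the coordinates, $M_i$ is the graph of an analytic map $\xi$ with $|D\xi|\le C$. If $x=(\bar x,\xi(\bar x))$, the domain of $\xi$ contains $\bU(\bar x,c\,d_{i-1}(x))$. Each component of $M_i$ lies in $B$ or misses $B$.
\item $\calG_i$ contains $1$ and the entries of $D\xi$, and $|\nabla g|\le C|g|/d_{i-1}$ for $g\in\calG_i$.
\item Let $l<i$, $x'\in M_l$, $\nu\perp T_{x'}M_l$ and $x=x'+\nu\in M_i$. If $w'$ is $(t,\Lambda)$ adapted to $\calG_l$ at $x'$, then some $w$ is $(t,C\Lambda)$ adapted to $\calG_i$ at $x$ and satisfies
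\[
\bigl|w-w'-t\,\nu\log|\nu|\bigr|\le C\Lambda|\nu| .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We choose the sheets starting from the last one. Let $K$ be the compact part of $A$ not yet used, and $j=\dim K$. Up to a set of dimension less than $j$, it is covered by finitely many graphs of definable analytic maps with bounded derivative over open subsets of coordinate $j$ planes. (Split the $j$ dimensional cells according to the largest Pl\"ucker coordinate of the tangent plane, and decompose again.) Take such a cover with as few graphs as possible. Shrinking them, we may assume that they lie in $K$. Let $\xi:D\to\R^{n-j}$ describe one of them, and write $x'=(\bar x,\xi(\bar x))$.

For each sheet $M_i$ chosen before, consider the set of pairs $(\bar x,\nu)$ such that $\nu$ is normal to the graph at $x'$ and $x'+\nu\in M_i$. Partition it into analytic manifolds. Equip these with the coordinates of $\nu$ and with the functions $g(x'+\nu)$, $g\in\calG_i$. Lemma \ref{lift} gives a system in $\R^j$. Let $\calG$ consist of the functions on its open members, extended by zero, together with $1$ and the entries of $D\xi$. Let $\Delta$ be a closed definable set of dimension less than $j$ which contains $\partial D$, the other members of the system, the boundaries of the open members, the boundary of $\{\bar x:x'\in B\}$, and the sets given by Lemma \ref{har} for the functions of $\calG$. Let $M'$ be the graph over $D\setminus\Delta$, and put $K'=\Clos(K\setminus M')$. The new sheet is $K\setminus K'$.

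Suppose $j\ge1$ and $x'\in K\setminus K'$. The map $\xi$ is Lipschitz on $\bU(\bar x,\dist(\bar x,\Delta))$, so the closure of its graph has a point of $K'$ above a nearest point of $\Delta$. Hence $\dist(x',K')\le C\dist(\bar x,\Delta)$. This gives (1) and (2), which are trivial when $j=0$. Property (3) follows from Lemma \ref{lift}, because $\nu_a\log|\nu_a|=\nu_a\log|\nu|+O(|\nu|)$ for each coordinate $\nu_a$. Finally, $K'$ has smaller dimension than $K$ or needs fewer graphs, so the process stops.
\end{proof}

\section{Vector Fields Tangent to the Sheets}

A vector field on $\R^n$ is \emph{admissible} if it is bounded, Lipschitz and tangent to every sheet. A matrix field is admissible if its columns are.

\begin{Empty}[Tubes]
By \ref{sheets}(2), $|D^2\xi|\le C/d_{i-1}$ on $M_i$. Fix a small $c_0\le1/2$ and let
\[
\calT_i=\{x+\nu:x\in M_i,\ \nu\perp T_xM_i,\ |\nu|<c_0d_{i-1}(x)\}.
\]
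On this tube, and on the one twice as wide, $x$ is the unique point of $K_i$ nearest to $y=x+\nu$. We write $x=\pi_i(y)$ and $\nu=\nu_i(y)$, and we let $P_i(y)$ be the orthogonal projection onto $(T_xM_i)^\perp$. These maps are analytic, $|\nu_i|=d_i$, and
\[
D\nu_i=P_i+O(d_i/d_{i-1}),\qquad|DP_i|\le C/d_{i-1}.
\]
Outside $\calT_i$ we have $d_i\ge c\,d_{i-1}$. On $\calT_i\setminus M_i$ define
\[
\ell_i=\log\frac{c_0\,d_{i-1}\circ\pi_i}{d_i}>0,\qquad U_i=-\ell_i\nu_i ,
\]
and extend $\ell_i$, $\ell_iP_i$ and $U_i$ by zero. Off $K_i$ these are locally Lipschitz, and
\[
\ell_i=\log(d_{i-1}/d_i)+O(1),\qquad DU_i=-\ell_iP_i+O(1),\qquad|D(\ell_iP_i)|\le C/d_i .
\]
Therefore, if $x\notin K_i$,
\begin{equation}\label{eq.U}
U_i(y)-U_i(z)=-\ell_i(x)P_i(x)(y-z)+O(|y-z|)\quad\text{for }y,z\in\bU(x,d_i(x)/2).
\end{equation}
Also $|U_i|\le Cd_{i-1}$ and $|U_i|\le Cd_i\log(2/d_i)$. Hence $U_i$ has modulus of continuity $Cs\log(2/s)$ for $s\le1$. Almost every line meets $K_i$ in a finite set, and $\ell_iP_i\ge0$, so
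\begin{equation}\label{eq.one}
(U_i(y)-U_i(z))\cdot(y-z)\le C|y-z|^2\quad\text{for all }y,z .
\end{equation}
\end{Empty}

\begin{Lemma}\label{ext}
Let $t\in\{0,1\}$, $\Lambda\ge t$, and let $Z$ be a vector field with $\sup|Z|+\Lip Z\le\Lambda$. Assume that $X=Z+t\sum_lU_l$ is tangent to $M_1,\dots,M_{i-1}$. Define $e=P_iX$ on $M_i$ and $e=0$ on $K_{i-1}$. Then $\sup|e|+\Lip e\le C\Lambda$ on $K_i$.
\end{Lemma}

Subtracting from $Z$ an extension of $e$ with the same Lipschitz constant and supremum makes $X$ tangent to $M_i$ and does not change it on $K_{i-1}$. We call this \emph{correcting} $X$ along $M_i$.

\begin{proof}
When $t=1$ we shall use the inequality
\begin{equation}\label{eq.V}
|P_i(\id-P_l)|=|(\id-P_l)P_i|\le Cd_l/d_{l-1}\quad\text{on }M_i\cap\calT_l,\quad l<i .
\end{equation}
It is deduced in \ref{Q} from the case $t=0$, whose proof does not use it.

We prove by induction on $i$ that, in addition, $X-e$ is $(t,C\Lambda)$ adapted to $\calG_i$ on $M_i$. So we may assume that $X$ itself is $(t,C\Lambda)$ adapted to $\calG_l$ on $M_l$ for $l<i$. Fix $x\in M_i$ and put $d=d_{i-1}(x)$. We claim that there is a vector $w$, $(t,C\Lambda)$ adapted to $\calG_i$ at $x$, with
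\begin{equation}\label{eq.w}
|X(x)-w|\le C\Lambda d .
\end{equation}

If $x$ lies in no $\calT_l$ with $l<i$, then $d\ge c$. By \ref{sheets}(2), each $g\in\calG_i$ is locally either zero or nowhere zero. So $\log|g|$ is bounded where $g\neq 0$ on the compact set $K_i\cap\{d_{i-1}\ge c\}$, and $w=0$ will do.

Otherwise let $l<i$ be the largest index with $x\in\calT_l$. Put $x'=\pi_l(x)$, $\nu=x-x'$ and $\rho=|\nu|$. Then $\rho\le Cd$, and $U_m(x)=0$ for $m>l$. Also $U_m(x')=0$ for $m\ge l$. If $t=1$, then \eqref{eq.U} and \eqref{eq.V} give
\[
\sum_{m<l}\bigl(U_m(x)-U_m(x')\bigr)=-\sum_{m<l}\ell_m(x')\,\nu+O(\rho)=\nu\log d_{l-1}(x')+O(\rho),
\]
while $U_l(x)=\nu\log(\rho/d_{l-1}(x'))+O(\rho)$. For both values of $t$ we obtain
\[
X(x)=X(x')+t\,\nu\log\rho+O(\Lambda\rho).
\]
Now \eqref{eq.w} follows from \ref{sheets}(3) with $w'=X(x')$.

By \eqref{eq.w}, $|e(x)|\le C\Lambda d$. The vector $X(x)-e(x)-w$ is tangent and has norm at most $C\Lambda d$, so $X(x)-e(x)$ is adapted by \ref{sheets}(2).

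In the coordinates of \ref{sheets}(1), write $X=(X',X'')$ and $\tilde e=X''-D\xi\,X'$. Then $e=P_i(0,\tilde e)$ and $|\tilde e|\le C|e|$. These are locally Lipschitz functions of $\bar x$, and almost everywhere
\[
\partial_a\tilde e=(\partial_aX''-D\xi\,\partial_aX')-D(\partial_a\xi)X' .
\]
The first term is at most $C|P_i\partial_aX|$. This is $O(\Lambda)$, by \eqref{eq.U} and \eqref{eq.V} if $t=1$. In the second term we may replace $X$ by $w$ at a cost $O(\Lambda)$. It is then $O(\Lambda)$, because $w$ is adapted to the bounded functions $\partial_a\xi$. Hence $e$ is $C\Lambda$ Lipschitz on $K_i\cap\bU(x,cd)$. Together with $|e|\le C\Lambda d_{i-1}$, this proves the lemma.
\end{proof}

\begin{Empty}[Tangent frames]\label{Q}
The matrix field equal to $d_{l-1}(\id-P_l)$ on $M_l$ and to $0$ on $K_{l-1}$ is Lipschitz. Extend it to $\R^n$ and correct its columns, with $t=0$, along $M_{l+1},\dots,M_p$. Then divide by $d_{l-1}$. We obtain a matrix field $Q_l$ on $\R^n\setminus K_{l-1}$, whose columns are tangent to the sheets, with
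\[
|Q_l|\le C,\qquad|DQ_l|\le C/d_{l-1},\qquad Q_l=\id-P_l+O(d_l/d_{l-1})\ \text{ on }\calT_l .
\]
On $M_i$ we have $P_iQ_l=0$, which gives \eqref{eq.V}.

For $x\in A$ and $0<s\le1$ there is exactly one $l$ with $d_l(x)<s\le d_{l-1}(x)$. Put $N_s(x)=P_l(x)$ if $x\in\calT_l$, and $N_s(x)=0$ otherwise. Put also
\[
\delta_s(x)=\sum_{l=0}^p\min\Bigl\{\frac s{d_l(x)},\frac{d_l(x)}s\Bigr\},\qquad\text{so that}\quad\delta_s\le C,\quad\int_0^1\delta_s\,\frac{ds}s\le C .
\]
Choose a Lipschitz function $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The matrix field
\[
F_s=\sum_l\bigl(\chi(d_l/s)-\chi(d_{l-1}/s)\bigr)Q_l
\]
is admissible, and $|F_s|+s\Lip F_s\le C$. If $\delta_s(x)$ is small, then $x\in\calT_l$ and $F_s=Q_l$ near $x$. Hence at every point of $A$
\begin{equation}\label{eq.F}
|F_s-(\id-N_s)|+s|DF_s|\le C\delta_s ,
\end{equation}
where $|DF_s|$ denotes the local Lipschitz constant.
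\end{Empty}

\begin{Empty}[The logarithmic field]\label{Vfield}
Correct $\sum_lU_l$, with $t=1$, along $M_1,\dots,M_p$. This gives a field
\[
V=Z+\sum_lU_l,\qquad Z\text{ bounded and Lipschitz},
\]
which is tangent to every sheet and locally Lipschitz along each of them. For $0<\sigma\le1/2$ there is an admissible field $V_\sigma$ with
\begin{equation}\label{eq.approx}
\Lip V_\sigma\le C\log(1/\sigma),\qquad|V-V_\sigma|\le C\sigma\log(1/\sigma).
\end{equation}
Indeed, the mollification $X$ of $V$ at scale $\sigma$ satisfies these bounds. Correct it, with $t=0$, along each sheet in turn. The bounds survive, up to the constant, because $P_iX=P_i(X-V)$ on $M_i$.
\end{Empty}

\section{Two Inequalities}

Let $T$ be as in the Theorem and $\Omega=\R^n\setminus\Gamma$. Write $\mu=\|T\|=\theta\calH^k\hel R$, where $\theta\ge1$ and the carrier $R\subset A$ is rectifiable and $\sigma$-compact. Let $\tau(x)$ be the orthogonal projection onto the approximate tangent plane of $R$. From now on, $\nabla$ and $\dive$ applied to test functions and test fields are tangential to $R$. Define
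\[
w_s=\tr(N_s\tau)\ge0,\qquad W_r=\int_0^rw_s\,\frac{ds}s\qquad(0<s,r\le1).
\]
At $\mu$ almost every point of $M_i$ we have $P_i\tau=0$, so $W_1=\sum_{l<i}\tr(\ell_lP_l\tau)+O(1)$. By \eqref{eq.U},
\begin{equation}\label{eq.div}
\dive V=-W_1+O(1)\quad\mu\text{ almost everywhere}.
\end{equation}

\begin{Empty}[First variation]\label{var}
\emph{Let $X=\eta V+Z$, where $\eta\ge0$ is Lipschitz, $Z$ is admissible, and both have compact support in $\Omega$. Then $\int\dive X\,d\mu\ge0$. In particular $\int\dive Z\,d\mu=0$.}

By Osgood's criterion, $X$ has a unique flow $\Phi_h$. The set of times that a trajectory spends in a given sheet is open, and $A$ is closed. So the flow preserves each component of each sheet, hence $A$ and $B$. By \eqref{eq.one}, $\Lip\Phi_h\le e^{C'h}$ for $h\ge0$, with $C'$ depending on $X$. The flow is the identity near $\Gamma$, so the homotopy formula shows that $\Phi_{h\#}T$ competes in $(\calP_B)$. Denoting the tangential Jacobian by $J\Phi_h$, we get
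\[
0\le\int\frac{J\Phi_h-1}h\,d\mu ,
\]
and the integrand is bounded above, uniformly for small $h>0$.

Let $K$ be a compact subset of a sheet. Near $K$ in that sheet, the maps $(\Phi_h-\id)/h$ are uniformly Lipschitz and converge uniformly to $X$. Their tangential derivatives therefore converge weakly$^*$ in $L^\infty(\mu\hel K)$, and the integral over $K$ tends to $\int_K\dive X\,d\mu$. Exhausting the sheets proves the claim.
\end{Empty}

\begin{Proposition}[Logarithmic Sobolev inequality]\label{LS}
Let $0<r\le1$, let $f\ge0$ be Lipschitz with compact support in $\Omega$, and let $v=\mu\{f>0\}>0$. Then
\[
\log\Bigl(\frac{r^k}v\Bigr)\int f^2\,d\mu\le\int f^2W_r\,d\mu+C\int\bigl(f^2+r^2|\nabla f|^2\bigr)\,d\mu .
\]
\end{Proposition}

\begin{proof}
We may assume that $\bar\mu=f^2\mu$ is a probability measure and that $\int W_r\,d\bar\mu<\infty$. Put $\veps_s=\delta_s+s|\nabla f|/f$. Then
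\begin{equation}\label{eq.eps}
\int_0^r\!\!\int(\veps_s+\veps_s^2)\,d\bar\mu\,\frac{ds}s\le C\Bigl(1+r^2\int|\nabla f|^2d\mu\Bigr).
\end{equation}
For $y\in\R^n$ and $s\le r$, write $z=(x-y)/s$ and
\[
\varphi(y,s)=\int e^{-|z|^2/2}\,d\bar\mu(x)\le1 .
\]
Let $\bE_y$ be the average with respect to $e^{-|z|^2/2}\bar\mu/\varphi(y,s)$. Given $b\in\R^n$, put $u=z-b$, and apply \ref{var} to the admissible field $x\mapsto sf^2e^{-|z|^2/2}F_su$. With $\Pi_s=\id-N_s$, inequality \eqref{eq.F} gives
\begin{equation}\label{eq.post}
\bE_y\bigl[k-w_s-\Pi_s\tau z\cdot u\bigr]\le C\,\bE_y\bigl[\veps_s(1+|z|)(1+|u|)\bigr].
\end{equation}
We use this twice.

\emph{Small scales.} With $b=0$, \eqref{eq.post} yields
\[
s\,\partial_s\log\bigl(s^{-k}\varphi(y,s)\bigr)=\bE_y|z|^2-k\ge-C\,\bE_y\bigl[(w_s+\veps_s)(1+|z|)^2\bigr].
\]
For each $x$,
\[
\int\frac{(1+|z|)^2e^{-|z|^2/2}}{\varphi(y,s)}\,d\bar\mu(y)\le C .
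\]
To see this, cut $\R^n$ into cubes $Q$ of diameter $s$ and note that $\varphi(y,s)\ge c\,\bar\mu(Q)$ for $y\in Q$. Consequently the negative part of $\partial_s\log(s^{-k}\varphi)$ is integrable with respect to $d\bar\mu(y)\,ds$ for $0<s<r$. Since $\theta\ge1$, we have $\liminf_{s\to0}s^{-k}\varphi(y,s)\ge cf(y)^2$ for $\bar\mu$ almost every $y$. Jensen's inequality gives $\int\log f^2\,d\bar\mu\ge-\log v$. Hence
\begin{equation}\label{eq.small}
\liminf_{s\to0}\int\log\bigl(s^{-k}\varphi(y,s)\bigr)\,d\bar\mu(y)\ge-\log v-C .
\end{equation}

\emph{Entropy.} Now let $x$ be a random point with law $\bar\mu$, let $z$ be an independent standard Gaussian vector, and let $y=x-sz$. Write $\bE$ for the expectation. Then $y$ has density $\psi_s=(2\pi s^2)^{-n/2}\varphi(\cdot,s)$, and $\bE_y$ is the conditional expectation given $y$. Take $b=\bE_yz=sD_y\log\psi_s$ in \eqref{eq.post}. We have
\[
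2\,\Pi_s\tau z\cdot u=|\Pi_s\tau z|^2+|u|^2-|u-\Pi_s\tau z|^2,\qquad|u|\le|z|+|u-\Pi_s\tau z| .
\]
The negative square absorbs the dependence on $u$ of the right side of \eqref{eq.post}, and leaves the error $C\,\bE_y[(\veps_s+\veps_s^2)(1+|z|)^2]$. By independence, $\bE|\Pi_s\tau z|^2=k-\bE w_s$. Taking expectations, we find
\begin{equation}\label{eq.mmse}
\bE|u|^2\ge k-\bE w_s-C\,\bE(\veps_s+\veps_s^2).
\end{equation}

Put $I(s)=-\bE\log\varphi(y,s)\ge0$. This is the entropy $-\int\psi_s\log\psi_s$ minus $\frac n2\log(2\pi s^2)$. Since $\partial_s\psi_s=s\Delta\psi_s$, an integration by parts gives
\[
sI'(s)=\bE|b|^2-n=-\bE|u|^2 .
\]
Integrating \eqref{eq.mmse} and using \eqref{eq.eps} and $I(r)\ge0$, we obtain
\[
I(s)\ge k\log(r/s)-\int W_r\,d\bar\mu-C\Bigl(1+r^2\int|\nabla f|^2d\mu\Bigr).
\]
On the other hand, $\varphi(x-sz,s)\ge e^{-|z|^2}\varphi(x,s/\sqrt2)$. So \eqref{eq.small} gives
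\[
\limsup_{s\to0}\bigl(I(s)+k\log s\bigr)\le\log v+C .
\]
The last two inequalities prove the proposition.
\end{proof}

\begin{Proposition}\label{low}
There are $N>k$ and $c>0$, depending only on $A$ and $B$, such that $\mu(\bU(x,r))\ge cr^N$ whenever $x\in\spt\mu$ and $r<\min\{1,\dist(x,\Gamma)\}$.
\end{Proposition}

\begin{proof}
Let $f$ and $v$ be as in \ref{LS}, and define $\sigma$ by $\sigma^{-2}=4+\int|\nabla f|^2d\mu/\int f^2d\mu$. Apply \ref{var} to $f^2(V-V_\sigma)$. By \eqref{eq.approx} and \eqref{eq.div},
\[
\int f^2W_1\,d\mu\le C\log(1/\sigma)\int\bigl(f^2+\sigma f|\nabla f|\bigr)d\mu\le C\log(1/\sigma)\int f^2d\mu .
\]
Then \ref{LS} with $r=\sigma$ gives $v\ge\sigma^N$ for some $N>k$.

Take $f(y)=(r-|y-x|)_+$ and write $v(r)=\mu(\bU(x,r))$. We get $v(r)^{-2/N}\le8r^{-2}v(r)/v(r/2)$. Thus $\kappa(r)=r^{-N}v(r)$ satisfies
\[
\kappa(r/2)\le2^{N+3}\kappa(r)^{1+2/N}.
\]
If $\kappa(r)$ is small enough, then $\kappa(2^{-j}r)\to0$. But $\kappa$ tends to infinity at $\mu$ almost every $x$. This proves the bound on a dense subset of $\spt\mu\cap\Omega$, hence on all of it.
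\end{proof}

\section{Proof of the Theorem}\label{sec.proof}

Fix a sheet $S=M_l$ and a point $x_0\in S\cap\spt\mu\cap\Omega$. We work in a small ball $\calU$ centered at $x_0$ whose closure lies in $\calT_l\cap\Omega$. Constants may now depend on $x_0$, $\calU$ and $\mu$. We write $\pi,\nu,P,Q$ for $\pi_l,\nu_l,P_l,Q_l$. We also write $\rho=|\nu|$ and $\omega=\nu/\rho$. Radii $r$ are small, and $L=\log(1/r)$.

On $\calU$ the field $Q\,(V\circ\pi)$ is Lipschitz, tangent to the sheets, and equal to $V$ on $S$. Put
\[
Y=V-Q\,(V\circ\pi).
\]
Then $Y-\sum_{m\ge l}U_m$ is Lipschitz on $\calU$ and vanishes on $S$, while $|U_m|\le C\rho$ for $m>l$. So $Y=\nu\log\rho+O(\rho)$. Where $\rho<r$, we have $N_s=P$ for $r<s\le d_{l-1}$. With \eqref{eq.div} this gives
\begin{equation}\label{eq.Y}
Y=-L\nu+O(r),\qquad\dive Y=-W_r-L\tr(P\tau)+O(1)\qquad\text{on }\calU\cap\{\rho<r\}.
\end{equation}

\subsection{The monotonicity formula}\label{sec.mono}
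For $x\in S$ near $x_0$ put $f(y)=(1-|y-x|/r)_+$ and
\[
m(x,r)=\int f^2d\mu,\qquad H(L)=-\log m(x,e^{-L}).
\]
Note that $\frac14\mu(\bU(x,r/2))\le m(x,r)\le\mu(\bU(x,r))$.

\begin{Proposition}\label{mono}
There is $L_0$ such that, if $L_0\le L\le L'$ and $\bU(x,e^{-L'}/4)$ meets $\spt\mu$, then
\[
\frac{H(L')}{L'}\ge\frac{H(L)}L-\frac CL .
\]
\end{Proposition}

\begin{proof}
Write $m=m(x,r)$ and $m'=\partial_rm$. Consider $X(y)=Y(y)-LQ(y)(y-x)$. On $\bU(x,r)$ we have $\nu(y)=P(y)(y-x)+O(r^2)$ and $Q=\id-P+O(r)$. So \eqref{eq.Y} gives
\[
X=-L(y-x)+O(r),\qquad\dive X=-W_r-kL+O(1).
\]
Apply \ref{var} to $f^2X$. Since $\int f\,d\mu=m+rm'/2$, we obtain
\begin{equation}\label{eq.ball}
\int f^2W_r\,d\mu+kLm\le(L+C_1)\,rm'+C_1m .
\end{equation}
Let $v=\mu(\bU(x,r))$, and apply \ref{LS} with the radius $r(m/v)^{1/2}\le r$. This gives
\[
m\log(r^k/m)\le\int f^2W_r\,d\mu+Cm\bigl(1+\log(v/m)\bigr).
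\]
Here $\log(v/m)\le\log4+H(L)-H(L-1)$, and $rm'/m=H'(L)$. Adding the two inequalities, we find
\[
\frac d{dL}\,\frac{H(L)}{L+C_1}\ge-C\,\frac{1+H(L)-H(L-1)}{L^2}.
\]
The function $H$ is nondecreasing, and $-C\le H(t)\le Ct$ for $L_0-1\le t\le L'$ by \ref{low}. So the integral of $H(t)-H(t-1)$ over $[2^jL,2^{j+1}L]\cap[L,L']$ is at most $C2^jL$. The integral of the right side over $[L,L']$ is therefore at least $-C/L$. Finally $H(t)/(t+C_1)=H(t)/t+O(1/t)$.
\end{proof}

Let $x\in S\cap\spt\mu$ be near $x_0$. By \ref{mono}, $H(L)/L$ has a limit, which is $\alpha(x)$, and $H(L)\le\alpha(x)L+C$. That is,
\begin{equation}\label{eq.lower}
\mu(\bU(x,r))\ge c\,r^{\alpha(x)}\qquad\text{for }r\le e^{-L_0},
\end{equation}
with $c$ independent of $x$. By \ref{low}, $\alpha(x)\le N$. By \eqref{eq.ball}, $H'\ge k-C/L$, so $\alpha(x)\ge k$. This proves conclusion (1).

For the next two subsections assume that $\alpha(x_0)>k+e$, where $e>0$. Choose $L$ so large that $H(L)/L-C/L>k+e$ at $x_0$. By continuity the same holds at all nearby $x\in S$. If $\bU(x,r)$ meets $\spt\mu$, apply \ref{mono} with $e^{-L'}=4r$. After shrinking $\calU$ we obtain
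\begin{equation}\label{eq.light}
\mu(\bU(x,r))\le Cr^{k+e}\qquad\text{for all }x\in S\cap\calU\text{ and }r>0 .
\end{equation}
In particular $\mu(S\cap\calU)=0$, because $\mu$ has positive density almost everywhere.

\subsection{A light current has a thin direction}\label{sec.jac}
We show that under \eqref{eq.light} the tangent plane of $T$ contains, on average, a direction orthogonal both to $S$ and to $\omega$.

\begin{Lemma}\label{collapse}
Let $E\subset\R^k$ be a bounded Borel set. There is $g:\R^k\to\R^k$ with $\Lip g\le1$, $|g-\id|\le C|E|^{1/k}$, and $\det Dg=0$ almost everywhere on $E$. Here $|E|$ is the Lebesgue measure and $C$ depends only on $k$.
\end{Lemma}

\begin{proof}
Let $\beta^k$ be the volume of the unit ball, and put $J(g)=\int_E\det Dg$. Among the maps with $\Lip g\le1$ and $\det Dg\ge0$ almost everywhere, minimize
\[
J(g)^{1/k}+\tfrac\beta2\sup|g-\id| .
\]
A minimizer exists, by the Arzel\`a--Ascoli theorem and the weak$^*$ continuity of Jacobians. Comparison with the identity bounds $|g-\id|$ as required.

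Suppose $J=J(g)>0$. Let $\mathbf n$ be the multiplicity function of $g|E$. It is integer valued and $\int\mathbf n=J$. By the theorem of \textsc{Y. Brenier} \cite{BRN}, there is a convex $u$ with $\Lip u\le1$ whose gradient maps $J^{-1}\mathbf n\,dz$ to the normalized Lebesgue measure of the unit ball. By \cite[Theorem 4.4]{MCC}, its pointwise Hessian satisfies $\det D^2u=\beta^k\mathbf n/J$ almost everywhere on $\{\mathbf n>0\}$. There $\tr D^2u\ge k\beta J^{-1/k}$.

By Fatou's lemma, some mollification $\tilde u$ of $u$ has $\int\mathbf n\,\Delta\tilde u>\frac k2\beta J^{1-1/k}$. For small $h>0$ the map $g_h=(\id-hD\tilde u)\circ g$ is a competitor, and
\[
J(g_h)=J-h\int\mathbf n\,\Delta\tilde u+O(h^2),\qquad|g_h-g|\le h .
\]
This contradicts minimality.
\end{proof}

\begin{Proposition}\label{thin}
Assume \eqref{eq.light}. If $\eta\ge0$ is Lipschitz and supported in $\{\rho\le r\}$, close to $x_0$, then
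\[
\int\eta\bigl(\tr(P\tau)-|\tau\omega|^2\bigr)d\mu\ge\int\eta\,d\mu-\frac CL\int\bigl(\eta+\rho|\nabla\eta|\bigr)d\mu .
\]
\end{Proposition}

\begin{proof}
Since $\mu(S\cap\calU)=0$, a Whitney partition of unity reduces us to the case where $\eta$ is supported in a ball $\calU'=\bU(y_0,s/4)$ with $s=\rho(y_0)\le2r$. Write $\lambda=\log(1/s)$.

Let $\Pi=\id-P+\omega\otimes\omega$. This is an orthogonal projection. Let $J$ be the determinant of $\tau\Pi\tau$ on the tangent plane of $R$. Its $k$ eigenvalues lie in $[0,1]$, so
\[
\tr(P\tau)-|\tau\omega|^2=k-\tr(\Pi\tau)\ge1-J .
\]
It is therefore enough to prove
\begin{equation}\label{eq.J}
\int\eta J\,d\mu\le\frac C\lambda\int\bigl(\eta+s|\nabla\eta|\bigr)d\mu .
\end{equation}

Let $e_1,\dots,e_d$ be an orthonormal basis of $T_{\pi(y_0)}S$. On $\calU'$ define
\[
p_0=\rho,\quad X_0=-\frac{V_{s^2}-Q\,(V\circ\pi)}{\lambda\rho};\qquad p_a(y)=y\cdot e_a,\quad X_a=Qe_a\quad(1\le a\le d).
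\]
The $X_a$ are tangent to the sheets. By \eqref{eq.approx} and $Y=\nu\log\rho+O(\rho)$, they satisfy $\Lip X_a\le C/s$ and $X_a=Dp_a+O(1/\lambda)$, where $Dp_a$ is the full gradient. Also $\sum_aDp_a\otimes Dp_a=\Pi+O(s)$. By the Cauchy--Binet formula, $J$ differs by $O(s)$ from the sum of the determinants of the Gram matrices $\mathsf G=(\nabla p_a\cdot\nabla p_b)$, where $a,b$ run over a set of $k$ indices.

Fix such a set, and let $\mathbf p:\calU'\to\R^k$ be the corresponding map. By \eqref{eq.light} and $\theta\ge1$, the set $E=\mathbf p(R\cap\calU')$ has $|E|\le Cs^{k+e}$. Take $g$ from \ref{collapse}, and let $h$ be a mollification of $\id-g$. Then $|Dh|\le2$, the symmetric part of $Dh$ is nonnegative, and $|h|\le Cs^{1+e/k}$. In particular $\tr(\mathsf G\,Dh)\ge c\det\mathsf G\,\tr Dh\ge0$. Apply \ref{var} to the admissible field $\eta\sum_a(h_a\circ\mathbf p)X_a$. We get
\[
c\int\eta\det\mathsf G\,(\tr Dh)\circ\mathbf p\;d\mu\le C\Bigl(\frac1\lambda+s^{e/k}\Bigr)\int\bigl(\eta+s|\nabla\eta|\bigr)d\mu .
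\]
Almost everywhere on $E$, the matrix $Dg$ has norm at most $1$ and rank less than $k$, so $\tr(\id-Dg)\ge1$. By the area formula, $\det\mathsf G=0$ at $\mu$ almost every point of the preimage of a null set. Remove the mollification by Fatou's lemma and sum over the sets of indices. This gives \eqref{eq.J}.
\end{proof}

\subsection{Decay in tubes}

\begin{Proposition}\label{tube}
Assume \eqref{eq.light}. There is a neighborhood $\calU_0$ of $x_0$ such that, for every $\gamma$ with $0<\gamma<e+2$,
\[
\mu(\calU_0\cap\{\rho<r\})\le C_\gamma r^\gamma .
\]
\end{Proposition}

\begin{proof}
Fix $q>e+2$. Let $\zeta=\zeta_0^q$, where $\zeta_0\ge0$ is a Lipschitz cut-off function supported close to $x_0$ and equal to $1$ on a neighborhood $\calU_0$. Put $f=\zeta\,(1-\rho/r)_+$ and
\[
M(r)=\int f^2d\mu,\qquad a(r)=\int f^2|\tau\omega|^2d\mu\le M(r),\qquad\mathscr E(r)=M(2r)+r^q .
\]
Distinguishing whether $\zeta_0^2\ge r$, we see that $r|\nabla\zeta|^2\le C(\zeta^2+r^q)$. Hence
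\[
\int_{\{\rho<r\}}\bigl(\zeta^2+r|\nabla\zeta|^2+Lr\zeta|\nabla\zeta|\bigr)d\mu\le C\mathscr E(r).
\]
We combine three estimates. First, \ref{var} applied to $f^2Y$ gives, by \eqref{eq.Y},
\[
\frac1L\int f^2W_r\,d\mu+\int f^2\tr(P\tau)\,d\mu\le ra'(r)+\frac CL\mathscr E(r).
\]
Second, write $1=\sum_j\chi_j^2$, where the $\chi_j\ge0$ are $C/r$ Lipschitz and supported in balls of radius $r$ with bounded overlap. By \eqref{eq.light}, $\mu\{f\chi_j>0\}\le Cr^{k+e}$. Applying \ref{LS} to each $f\chi_j$ and summing, we get
\[
\frac1L\int f^2W_r\,d\mu\ge eM(r)-\frac CL\mathscr E(r).
\]
Third, \ref{thin} gives
\[
\int f^2\tr(P\tau)\,d\mu\ge a(r)+M(r)-\frac CL\mathscr E(r).
\]
Together these yield
\begin{equation}\label{eq.ode}
a(r)+(1+e)M(r)\le ra'(r)+\frac CL\mathscr E(r).
\end{equation}

Put $u(r)=\sup\{t^{-\gamma}(M(t)+t^q):r\le t\le1\}$. Fix a small $r_1$, and let $L_1=\log(1/r_1)$. Since $a\le M$, inequality \eqref{eq.ode} implies
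\[
(2+e)a(t)-ta'(t)\le\frac C{L_1}\,t^\gamma u(r)\qquad\text{for }r\le t\le r_1 .
\]
Multiplying by $t^{-3-e}$ and integrating, we get $r^{-\gamma}a(r)\le C(r_1)+Cu(r)/L_1$. From the definition of $a$ we have $ra'(r)\le2a(2r)$. So \eqref{eq.ode} gives the same bound for $r^{-\gamma}M(r)$ when $r\le r_1/2$. As $u$ is nonincreasing, it follows that $u(r)\le C(r_1)+Cu(r)/L_1$. The last constant depends on $\gamma$ but not on $r_1$. So $u$ is bounded if $r_1$ is small enough.
\end{proof}

\subsection{Conclusion}
Fix $0<\veps<1$. Let $e>0$ be rational and consider
\[
\Sigma_e=S\cap\spt\mu\cap\Omega\cap\{k+e<\alpha\le k+e+\veps\}.
\]
Let $x_0\in\Sigma_e$. Consider disjoint balls of small radius $r$ centered at points of $\Sigma_e$ near $x_0$. By \eqref{eq.lower}, each has mass at least $cr^{k+e+\veps}$. They all lie in $\calU_0\cap\{\rho<r\}$. By \ref{tube}, their number is at most $C_\gamma r^{\gamma-k-e-\veps}$ for every $\gamma<e+2$.

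If $k=1$, this bound tends to zero for $\gamma$ close to $e+2$, which contradicts $x_0\in\Sigma_e$. If $k\ge2$, it shows that a relative neighborhood of $x_0$ in $\Sigma_e$ has Hausdorff dimension at most $k-2+\veps$. The same then holds for $\Sigma_e$. Since $\alpha$ is finite, countably many sets $\Sigma_e$ cover $\Sigma\cap S$. There are finitely many sheets and $\veps$ is arbitrary, so conclusion (2) follows.

By \cite[2.10.19]{GMT}, $\mu$ has $k$ dimensional density zero at $\calH^k$ almost every point outside $R$. By (1) and (2), its lower density is positive at $\calH^k$ almost every point of $\spt T\setminus\Gamma$. Hence $\calH^k(\spt T\setminus(\Gamma\cup R))=0$. Also $\calH^k(R\setminus\spt T)=0$ and $\calH^k(R)\le\bM(T)$, because $\theta\ge1$. This is conclusion (3). \qed

\section{Applications}\label{sec.app}

\begin{Empty}[The Plateau problem for compact sets]
Let $G$ be a finite Abelian group. Let $T_0\in\calR_k(A;G)$ have rectifiable boundary, with $\calH^k(\spt\partial T_0)=0$; cycles are allowed. Say that a compact set $E\subset A$ \emph{spans} $T_0$ if it contains the support of some $T\in\calR_k(A;G)$ such that $T-T_0=\partial S$ with $S\in\calR_{k+1}(A;G)$. This is Reifenberg's problem, with the spanning condition expressed through chains. The group $\Z_2$ gives unoriented films, and $\Z_3$ allows triple junctions.

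\emph{If $A$ is compact and subanalytic, then among the compact subsets of $A$ which span $T_0$ there is one of least $\calH^k$ measure, and it is rectifiable.}

Give $G$ the norm $|g|=1$ for $g\ne0$. The mass of a rectifiable chain is then the $\calH^k$ measure of its carrier. By the linear isoperimetric inequality and the compactness argument of \cite[5.2, 5.6]{DH}, which does not use that $T_0$ is a cycle, $(\calP_\emptyset)$ has a solution $T$. Every spanning set $E$ contains the support of a competitor, so $\calH^k(E)\ge\bM(T)$. The set $\spt T$ spans $T_0$. By conclusion (3) it is rectifiable and $\calH^k(\spt T)\le\bM(T)$.
\end{Empty}

\begin{Empty}[Free boundaries]
\emph{If $T$ is as in the Theorem, then $\calH^k(B\cap\spt T\setminus\Gamma)=0$.} Thus a minimizer cannot accumulate on a set of positive $\calH^k$ measure in the free boundary $B$, however singular $B$ is. This applies in particular when $A$ is a Euclidean ball.

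Indeed $T\hel(A\setminus B)$ competes in $(\calP_B)$, so $\|T\|(B)=0$ and $\calH^k(R\cap B)=0$. By conclusion (3), $\spt T\setminus\Gamma$ is contained in $R$ up to an $\calH^k$ null set.
\end{Empty}

\end{document}
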